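\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\wh}{\widehat}
\newcommand{\To}{\longrightarrow}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\el}{\mathrm{el}}

\begin{document}

\title[Divisible torsion in Milnor $K$-groups]
{Divisible torsion in Milnor $K$-groups of higher local fields}
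\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an $N$-dimensional local field of characteristic $0$ with first
residue field of characteristic $p$. For $N=1$, Tate conjectured and Merkurjev
proved that the maximal divisible subgroup of $K_2(F)$ is uniquely divisible.
We settle the corresponding question for all $N$, all $p$ and all Milnor groups
$K_m(F)$. The maximal divisible subgroup is uniquely divisible if $m\leqslant 2$
or $m\geqslant N+2$. For $3\leqslant m\leqslant N+1$ its torsion is a direct sum
of continuum many copies of $\Q_p/\Z_p$. In particular, the Tate--Merkurjev
theorem on the kernel of the Hilbert symbol fails in every dimension
$N\geqslant 2$. We deduce this from a formula, valid for arbitrary residue
fields, which expresses the corank of the divisible $p$-torsion for a standard
complete discretely valued field in terms of the Cartier operator.
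\end{abstract}
\maketitle

\section*{Introduction}

Everywhere below $p$ is a prime number; the case $p=2$ is included.

\subsection{Milnor $K$-groups of higher local fields}\label{S0.1}
By an $N$-dimensional local field of mixed characteristic we mean a complete
discretely valued field $F$ of characteristic $0$ with residue field
$\F_q((x_1))\dots((x_{N-1}))$, where $q$ is a power of $p$. Let $K_m(F)$ be its
$m$-th Milnor $K$-group and let $\Lambda_m(F)$ be the maximal divisible
subgroup of $K_m(F)$.

Higher class field theory deals with the quotients $K_m(F)/\Lambda_m(F)$, which
are the topological Milnor $K$-groups, cf.\ \cite{Ka1,Fe,FK}. The kernel of the
reciprocity map $K_N(F)\to\Gal(F^{ab}/F)$ is $\Lambda_N(F)$, and the Hilbert
symbol gives a decomposition
\begin{equation}\label{E0.1}
K_{N+1}(F)\simeq\mu(F)\oplus\Lambda_{N+1}(F),
\end{equation}
where $\mu(F)$ is the finite group of roots of unity in $F$. No invariant with
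values in a profinite group can see $\Lambda_m(F)$. As an abstract group,
$\Lambda_m(F)$ is the direct sum of a $\Q$-vector space and its torsion
subgroup. The problem considered in this paper is to find that torsion.

\subsection{The 1-dimensional case}\label{S0.2}
Suppose $F$ is a finite extension of $\Q_p$. Then the answer is classical:
\medskip

--- decomposition \eqref{E0.1} is due to Moore \cite{Mo};

--- Tate conjectured that $\Lambda_2(F)$ has no torsion, cf.\ \cite{Ta}; this
was proved by Carroll \cite{Ca} away from $p$ and by Merkurjev \cite{Me} in
general;

--- for $m\geqslant3$ the group $K_m(F)$ is uniquely divisible
(Sivitskii \cite{Si}).
\medskip

Kahn \cite{Kh} studied the same questions for arbitrary perfect residue fields.
For higher local fields of characteristic $p$ there is no $p$-torsion at all, by
Izhboldin's theorem \cite{Iz}. To our knowledge, the case of mixed
characteristic and $N\geqslant2$ has remained open.

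The proof for $N=1$ rests on the fact that the Galois cohomology of $F$ comes
from a number field. If $N\geqslant2$, a cohomology class modulo $p^n$ is still
defined over a finitely generated subfield of $F$. However, for a class with
$p$-adic coefficients this subfield may have to grow with $n$. We show that such
growth does occur, that the Cartier operator detects it, and that it accounts for
all divisible $p$-torsion.

\subsection{Main results}\label{S0.3}
Let $F$ be any complete discretely valued field of characteristic $0$ with
residue field $k$ of characteristic $p$. Denote by $\rho_m(F)$ the number of
copies of $\Q_p/\Z_p$ in the maximal divisible subgroup of $K_m(F)$.
\medskip

a) We introduce two groups of differential forms
$\cF^r(k)\subset\cZ^r(k)\subset\Omega^r_k$. The group $\cZ^r(k)$ consists of
the forms which lift to closed forms on a Cohen ring of $k$. The group
$\cF^r(k)$ consists of the forms with finite orbit under the Cartier operator.
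\medskip

b) Call $F$ \emph{standard} if it has a uniformizer which is algebraic over
$\Q_p$. If $F$ is standard with absolute ramification index $e$, then for all
$m\geqslant2$ (Theorem \ref{T3.4})
$$\rho_m(F)=e\cdot\dim_{\F_p}\cZ^{m-2}(k)/\cF^{m-2}(k).$$

c) For arbitrary $F$ we deduce that $\rho_2(F)=0$ if and only if the maximal
perfect subfield of $k$ is algebraic over $\F_p$. We also deduce that
$\rho_m(F)=0$ for all $m\geqslant 2$ if $k$ is finitely generated over $\F_p$
(Corollary \ref{C3.6}).
\medskip

d) Suppose $F$ is an $N$-dimensional local field of mixed characteristic. Then
$\Lambda_m(F)$ is uniquely divisible if $m\leqslant2$ or $m\geqslant N+2$, whereas
$$\Lambda_m(F)_{\rm tors}\simeq(\Q_p/\Z_p)^{\oplus\mathfrak c}
\qquad\text{if }\ 3\leqslant m\leqslant N+1,$$
where $\mathfrak c$ is the cardinality of the continuum (Theorem \ref{T4.3}).
So the kernel of the Hilbert symbol is torsion free only for $N=1$, and the
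kernel of the reciprocity map is torsion free only for $N\leqslant2$.

\subsection{Further remarks}\label{S0.4}
a) The relation between divisible torsion and $p$-adic cohomology classes which
are not motivic is well known. It underlies Suslin's work on $K_2$ \cite{Su2},
and it was used by Rosenschon--Srinivas \cite{RS} and Asakura--Saito \cite{AS} to
produce infinite torsion in Chow groups. The passage from Galois cohomology to
de Rham cohomology goes back to Fontaine--Messing, Kato and Kurihara,
cf.\ \cite{Ku}; we take it from \cite{AMMN,BM}, where there is no restriction
on $p$. The degree estimate in Lemma \ref{L2.1} is Anderson's \cite{An}. What is
new here is the identification of the motivic classes by means of the orbits of
the Cartier operator. Merkurjev's theorem is an ingredient of our proof, and we
do not reprove it.

b) If a field contains all $p$-power roots of unity, then the whole $p$-primary
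torsion of its Milnor $K$-groups is divisible \cite[Theorem B.1]{CS}. The fields
in item d) above contain only finitely many roots of unity.

c) The kernel of the map from $K_m(F)$ to Quillen's $m$-th $K$-group is killed
by $(m-1)!$, cf.\ \cite{Su1}. Hence, in the range $3\leqslant m\leqslant N+1$,
Quillen's groups also contain $(\Q_p/\Z_p)^{\oplus\mathfrak c}$.

d) For a field which is not standard we have only the estimates of
Corollary \ref{C3.5} and no exact formula. These estimates are enough for all
higher local fields.

\subsection{Notation}\label{S0.5}
For an abelian group $X$ we set $T_pX=\Hom(\Q_p/\Z_p,X)$. This group is torsion
free and $p$-adically separated. The \emph{closure} of a subgroup $Y\subset X$
is $\bigcap_n(Y+p^nX)$. An \emph{isogeny} between $X$ and $X'$ is a pair of
homomorphisms $X\to X'$ and $X'\to X$ such that both compositions equal $p^c$
for some $c\geqslant0$. A \emph{Cohen ring} is a complete discrete valuation ring
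with uniformizer $p$. For a $\Z_p$-algebra $A$, we denote by $\wh A$ and
$\wh\Omega^i_A$ the $p$-adic completions of $A$ and of $\Omega^i_{A/\Z_p}$. A bar
denotes reduction modulo $p$. For a tuple of units $u=(u_1,\dots,u_r)$ we write
$\dlog u=du_1/u_1\wedge\dots\wedge du_r/u_r$; this is $1$ if $r=0$.

\section{Galois cohomology and de Rham cohomology}\label{S1}

In Sections \ref{S1}--\ref{S3} we fix $m\geqslant2$ and put $r=m-2$. We also fix
a finite extension $L$ of $\Q_p$ with valuation ring $O_L$, uniformizer $\pi$,
residue field $\kappa$ and ramification index $e$. Let $W=W(\kappa)\subset O_L$
be the ring of Witt vectors.

\subsection{The Tate module of $K_m(F)$}\label{S1.1}
Let $F$ be a field of characteristic $0$ and set $T(F)=T_pK_m(F)$. Then
$\rho_m(F)=\dim_{\F_p}T(F)/p$.

\begin{Lem}\label{L1.1}
{\rm a)} If torsion free abelian groups $X$ and $Y$ are isogenous, then
$\dim_{\F_p}X/p=\dim_{\F_p}Y/p$.

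{\rm b)} If $F'/F$ is a finite extension, then $T(F)\to T(F')$ is injective and
$\rho_m(F)\leqslant\rho_m(F')$.
\end{Lem}

\begin{proof}
a) We may assume that $p^cX\subset Y\subset X$. Then
$X/p\simeq p^cX/p^{c+1}X$ is a subquotient of $Y/p^{c+1}$, and symmetrically.
So, if one of the two dimensions is infinite, they are equal. If both are finite,
then $(X:Y)=(pX:pY)$ is finite, and therefore $(X:pX)=(Y:pY)$.

b) By the existence of the norm map, the kernel of $K_m(F)\to K_m(F')$ is killed
by $[F':F]$. This gives the injectivity. It also shows that the maximal divisible
$p$-primary subgroup of $K_m(F)$ is isogenous to its image in $K_m(F')$. Now apply
a) to the Tate modules of these two groups.
\end{proof}

Let $H^i_{\mathcal M}(-,\Z(j))$ denote motivic cohomology. We have
$H^m_{\mathcal M}(F,\Z(m))=K_m(F)$, cf.\ \cite{MVW}. By the norm residue theorem
\cite{Vo}, the motivic and the Galois cohomology of $F$ with coefficients in
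$\Z/p^n(m)$ agree in degrees $\leqslant m$. This gives the exact sequences
\begin{equation}\label{E1.1}
0\to H^{m-1}_{\mathcal M}(F,\Z(m))/p^n\to H^{m-1}(F,\Z/p^n(m))
\to K_m(F)[p^n]\to0.
\end{equation}
The elements of the subgroup on the left will be called \emph{motivic}. Kummer
classes are motivic, and so are cup products of motivic classes.

Cohomology with coefficients in $\Z_p(j)$ always means the cohomology of
$R\varprojlim R\Gamma_{\text{\'et}}(-,\Z/p^n(j))$. It maps onto the projective
limit of the cohomology groups modulo $p^n$, and a class vanishes modulo $p^n$
if and only if it is divisible by $p^n$. The left terms in \eqref{E1.1} form a
surjective system. Therefore we obtain a surjection
$$\delta_F:H^{m-1}(F,\Z_p(m))\To T(F).$$
It is functorial in $F$, and $\delta_F(z)=0$ if and only if $z\bmod p^n$ is
motivic for every $n$.

\subsection{The category $\cC$}\label{S1.2}
Let $\cC$ be the full subcategory of $W$-algebras whose objects are Cohen rings
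and $p$-adic completions of smooth $W$-algebras.

By N\'eron--Popescu desingularization \cite{Po}, a Cohen ring $S\in\cC$ is a
filtered colimit of smooth $W$-algebras. Hence the smooth $W$-algebras $A$ with a
$W$-homomorphism $A\to S$ form a filtered category with colimit $S$. We call them
\emph{models} of $S$. In particular,
\begin{equation}\label{E1.2}
\wh\Omega^\bullet_S/p^n=\varinjlim_A\,\wh\Omega^\bullet_A/p^n .
\end{equation}
For every $S\in\cC$ the modules $\wh\Omega^i_S$ have no $p$-torsion, and the
differential is $W$-linear. Define two functors on $\cC$ by
$$M(S)=H^{m-1}(S\otimes_WL,\Z_p(m)),\qquad H(S)=H^{r}(\wh\Omega^\bullet_S).$$

\subsection{The comparison isogeny}\label{S1.3}
We use the syntomic complexes $\Z_p(m)(R)$ of \cite{BMS} only through the
following results.
\medskip

(S1) If $R$ is a $p$-adically complete regular ring without $p$-torsion, then the
cone of the natural map
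$\Z_p(m)(R)/p^n\to R\Gamma_{\text{\'et}}(R[1/p],\Z/p^n(m))$ is concentrated in
degrees $\geqslant m$ \cite[Theorems 1.8 and 4.15]{BM}.
\medskip

(S2) For quasisyntomic rings $R$ without $p$-torsion, the cone of
$\Z_p(m)(R)\to\Z_p(m)(R/p)$ is naturally isogenous to
$L\Omega_R/L\Omega_R^{\geqslant m}$. Here $L\Omega_R$ is the $p$-completed derived
de Rham complex over $\Z_p$ with its Hodge filtration
\cite[Theorem 6.17]{AMMN}.
\medskip

(S3) The Frobenius of a quasisyntomic $\F_p$-algebra $R$ acts on $\Z_p(m)(R)$ as
multiplication by $p^m$. If $R$ is smooth over $\F_p$, then
$\Z_p(m)(R)=R\Gamma(R,W\Omega^m_{\log})[-m]$ is concentrated in degrees
$\geqslant m$ \cite[Section 8]{BMS}. The same bound holds if $R$ is a field,
because $\Z_p(m)/p$ commutes with filtered colimits \cite[Theorem 5.1]{AMMN}.

\begin{Prop}\label{P1.2}
There are an integer $c\geqslant0$ and homomorphisms
$$\alpha:M(S)\To H(S)\otimes_WO_L,\qquad\beta:H(S)\otimes_WO_L\To M(S),$$
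functorial in $S\in\cC$, such that $\alpha\beta=p^c$ and $\beta\alpha=p^c$.
\end{Prop}

\begin{proof}
Put $R=S\otimes_WO_L$. This ring is regular and quasisyntomic, it has no
$p$-torsion, and $R/\pi=S/p$. By (S1), $M(S)=H^{m-1}(\Z_p(m)(R))$.

If $p^a\geqslant e$, then the $a$-th power of the Frobenius of $R/p$ factors
through $S/p$. By (S3), the groups $H^i(\Z_p(m)(R/p))$ with $i<m$ are therefore
killed by $p^{am}$. A morphism of functors whose kernel and cokernel are killed by
a fixed power of $p$ is part of a functorial isogeny. So (S2) gives a functorial
isogeny between $M(S)$ and $H^{m-2}(L\Omega_R/L\Omega_R^{\geqslant m})$.

The analogue of $L\Omega_R/L\Omega_R^{\geqslant m}$ over the base $O_L$ is the
complex $\wh\Omega_S^{<m}\otimes_WO_L$. The fibre of the natural map to this
complex has a finite filtration whose graded pieces are shifts of
$$\textstyle\bigwedge^j\mathbb L_{O_L/\Z_p}\otimes_W\wh\Omega^{i}_S,
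\qquad j\geqslant1,\quad i+j<m .$$
For $j\geqslant1$, the derived exterior power $\bigwedge^j\mathbb L_{O_L/\Z_p}$ of
the cotangent complex is a perfect complex with finite cohomology. Hence the
cohomology of the fibre is killed by a power of $p$ which does not depend on $S$.
Finally, $H^{m-2}(\wh\Omega_S^{<m})=H(S)$.
\end{proof}

\section{The Cartier operator and algebraic classes}\label{S2}

In this section $S\in\cC$ is a Cohen ring with residue field $k$, and $H=H(S)$.

\subsection{The groups $\cZ^r(k)$ and $\cF^r(k)$}\label{S2.1}
For a field of characteristic $p$, or a smooth $\F_p$-algebra, the Cartier
operator $C$ maps closed $r$-forms onto all $r$-forms. It is additive, its kernel
consists of the exact forms, and $C(a^p\dlog u)=a\dlog u$. It commutes with the
pull-back along any homomorphism of such rings.

\begin{definition}
a) $\cZ^r(k)\subset\Omega^r_k$ is the group of reductions of closed forms from
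$\wh\Omega^r_S$.

b) $\cF^r(k)\subset\Omega^r_k$ is the group of forms $\omega$ such that all
iterates $C^n\omega$, $n\geqslant0$, are defined and form a finite set.
\end{definition}

Since a Cohen ring of $k$ is unique up to isomorphism, $\cZ^r(k)$ depends only
on $k$. Note that $\cF^r(k)$ contains all exact forms.

\subsection{Forms on smooth algebras}\label{S2.2}
Call a smooth algebra over $\Z_p$ or $\F_p$ \emph{small} if it is \'etale over a
ring of Laurent polynomials in variables $x_1,\dots,x_d$. Every model of $S$ maps
to a small model. Indeed, choose \'etale coordinates near the image of the closed
point of $\operatorname{Spec}S$, replace $x_i$ by $1+x_i$ if $x_i$ vanishes at
that point, and localize.

Let $A$ be small over $\Z_p$, and let $\varphi$ be the lift of Frobenius to
$\wh A$ such that $\varphi(x_i)=x_i^p$. The monomials $x^a$ with
$a\in\{0,\dots,p-1\}^d$ form a basis of $\wh A$ over $\varphi(\wh A)$. Define an
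additive operator $\psi$ on $\wh\Omega^\bullet_A$ by
$$\psi\Bigl(\sum_{a,I}x^a\varphi(f_{a,I})\dlog x_I\Bigr)=\sum_If_{0,I}\dlog x_I .$$
The same formula defines $\psi$ for a small $\F_p$-algebra.

\begin{Lem}\label{L2.1}
{\rm a)} $\psi d=p\,d\psi$.

{\rm b)} For a small $\F_p$-algebra $\bar A$, the operator $\psi$ coincides with
$C$ on closed forms, and every form has a finite $\psi$-orbit.
\end{Lem}

\begin{proof}
Let $\theta_i=x_i\partial/\partial x_i$. Then
$$d(x^a\varphi(f))=x^a\sum_i\varphi(a_if+p\,\theta_if)\,\dlog x_i .$$
This implies a). It also shows that the de Rham complex is a direct sum of
subcomplexes indexed by $a$. Modulo $p$, the summands with $a\ne0$ are acyclic and
the summand with $a=0$ has zero differential. Hence $\psi=C$ on closed forms.

It is enough to check the finiteness of orbits for functions. Let $y_1,\dots,y_s$
generate the $\F_p$-algebra $\bar A$, and let $V_n\subset\bar A$ be the image of
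the polynomials of degree $\leqslant n$. Choose $n_0$ such that
$\psi(y^b)\in V_{n_0}$ for all $b\in\{0,\dots,p-1\}^s$. Any $f\in V_n$ can be
written as $\sum_by^bf_b^p$ with $f_b\in V_{[n/p]}$. Then
$$\psi(f)=\sum_b\psi(y^b)f_b\in V_{[n/p]+n_0}.$$
So the finite sets $V_n$ with $n\geqslant2n_0$ are stable under $\psi$.
\end{proof}

\begin{Cor}\label{C2.2}
{\rm a)} If $A$ is a model of $S$, then the image in $\Omega^r_k$ of a closed form
from $\wh\Omega^r_A$ belongs to $\cF^r(k)$.

{\rm b)} All iterates of $C$ are defined on $\cZ^r(k)$.

{\rm c)} $\cZ^0(k)=k^{p^\infty}:=\bigcap_nk^{p^n}$, and $\cF^0(k)$ is the algebraic
closure of $\F_p$ in $k$.

{\rm d)} If $k$ is finitely generated over $\F_p$, then $\cZ^r(k)\subset\cF^r(k)$.
\end{Cor}

\begin{proof}
a) We may assume that $A$ is small. If $\omega$ is closed, then all $\psi^j\omega$
are closed. Their reductions are the forms $C^j\bar\omega$, and there are finitely
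many of them.

b) Let $\omega\in\wh\Omega^r_S$ be closed. By \eqref{E1.2}, $\omega\bmod p^n$ comes
from a form $\eta$ on a small model such that $d\eta\equiv0\bmod p^n$. Then
$d\psi^j\eta\equiv0\bmod p^{n-j}$, so $C^j\bar\omega$ is defined and closed for
$j<n$.

c) We have $\cZ^0(k)\subset k^{p^\infty}$ by b). Conversely, the Teichm\"uller
representative of an element of $k^{p^\infty}$ is a $p^n$-th power for every $n$,
hence is closed. The second statement holds because $C(a)=a^{1/p}$.

d) A form from $\cZ^r(k)$ is regular on some small $\F_p$-algebra $\bar A$ with
fraction field $k$. Since $\Omega^\bullet_{\bar A}\subset\Omega^\bullet_k$, it
remains to apply b) and Lemma \ref{L2.1}\,b).
\end{proof}

\subsection{Algebraic classes}\label{S2.3}

\begin{definition}
$H^{\alg}\subset H$ is the union of the images of $H(\wh A)$, where $A$ runs over
all models of $S$.
\end{definition}

This is a $W$-submodule of $H$, because the category of models is filtered.

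\begin{Lem}\label{L2.3}
The group $H/H^{\alg}$ is torsion free. In particular, $H^{\alg}$ contains the
torsion of $H$.
\end{Lem}

\begin{proof}
Suppose $\omega\in\wh\Omega^r_S$ is closed and $p^n\omega=\eta+d\xi$, where $\eta$
is a closed form from $\wh\Omega^r_A$ for some model $A$ and
$\xi\in\wh\Omega^{r-1}_S$. By \eqref{E1.2}, after changing $A$ we can find
$\xi'\in\wh\Omega^{r-1}_A$ such that $\xi=\xi'+p^n\xi''$ on $S$ and
$\eta+d\xi'=p^n\eta'$ already in $\wh\Omega^r_A$. Then $\eta'$ is closed and
$\omega=\eta'+d\xi''$.
\end{proof}

\subsection{Elementary classes}\label{S2.4}
Let $\kappa'\supset\kappa$ be a finite subfield of an algebraic closure of $k$.
Set $\kappa''=k\cap\kappa'$ and $S'=S\otimes_{W(\kappa'')}W(\kappa')$. Then $S'$
is a Cohen ring of $k'=k\kappa'$. It is Galois over $S$ with group
$\Gal(\kappa'/\kappa'')$.

\begin{definition}
$H^{\el}\subset H$ is the subgroup generated by the torsion of $H$ and by the
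classes of all forms
\begin{equation}\label{E2.1}
\Tr_{S'/S}(b\dlog u),\qquad b\in W(\kappa'),\quad u\in(S'^*)^r,
\end{equation}
for all $\kappa'$.
\end{definition}

The ring $S$ is also a filtered colimit of smooth $W(\kappa'')$-algebras $A$, and
these are models of $S$. For a suitable $A$, the units $u_i$ come from units of
$A\otimes_{W(\kappa'')}W(\kappa')$. Then \eqref{E2.1} comes from a closed form on
$A$. Together with Lemma \ref{L2.3} this gives $H^{\el}\subset H^{\alg}$.

\begin{Lem}\label{L2.4}
Every $\omega\in\cF^r(k)$ is the reduction of a closed form whose class belongs to
$H^{\el}$. In particular, $\cF^r(k)\subset\cZ^r(k)$.
\end{Lem}

\begin{proof}
The $\F_p$-span of the orbit of $\omega$ is finite. By Fitting's decomposition for
$C$ on this space, it is enough to consider two cases.
\medskip

$\bullet$ \emph{The case $C^n\omega=0$.} We show by induction on $n$ that $\omega$
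lifts to a closed form with torsion class. This is clear for $n=0$. Choose a lift
$\varphi$ of Frobenius to $S$ and set $\Phi=p^{-i}\varphi$ on $\wh\Omega^i_S$. Then
$d\Phi=p\,\Phi d$ and $C(\overline{\Phi\eta})=\bar\eta$ for any form $\eta$. By
induction, $C\omega=\bar\eta$, where $p^a\eta=d\xi$ for some $a$ and $\xi$. Then
$p^{a+1}\Phi\eta=d\Phi\xi$, so $\Phi\eta$ is closed and its class is torsion. The
form $\omega-\overline{\Phi\eta}$ is killed by $C$. Hence it is exact and lifts to
an exact form.
\medskip

$\bullet$ \emph{The case $C^f\omega=\omega$, $f\geqslant1$.} Replacing $f$ by a
multiple, we may assume that $\kappa'=\F_{p^f}$ contains $\kappa$. Let $\{a_j\}$ and
$\{b_j\}$ be bases of $\kappa'$ over $\F_p$ which are dual for the trace form. The
forms
$$\omega_j=\sum_{0\leqslant i<f}a_j^{p^{-i}}C^i\omega\in\Omega^r_{k'}$$
are closed and fixed by $C$, and $\omega=\sum_jb_j\omega_j$. By the theorem of
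Bloch--Kato--Gabber \cite[Theorem 2.1]{BK}, a closed form over a field which is
fixed by $C$ is a sum of forms $\dlog u$. Choose $\gamma\in\kappa'$ with
$\Tr_{\kappa'/\kappa''}\gamma=1$. Then
$\omega=\sum_j\Tr_{k'/k}(\gamma b_j\omega_j)$ is a sum of reductions of forms
\eqref{E2.1}.
\end{proof}

Denote by $Q$ the quotient of $H$ by the closure of $H^{\alg}$.

\begin{Prop}\label{P2.5}
{\rm a)} The subgroups $H^{\el}$ and $H^{\alg}$ have the same closure in $H$.

{\rm b)} $Q$ is torsion free, and $Q/p\simeq\cZ^r(k)/\cF^r(k)$.
\end{Prop}

\begin{proof}
Reduction of forms gives a surjection $H\to\cZ^r(k)/\cF^r(k)$. Two closed forms
with the same reduction differ by $p$ times a closed form. So, by Lemma \ref{L2.4},
the kernel of this surjection is contained in $H^{\el}+pH$. By Corollary
\ref{C2.2}\,a) the kernel contains $H^{\alg}+pH$. As $H^{\el}\subset H^{\alg}$,
it is equal to each of these two groups. This gives the description of $Q/p$.

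By Lemma \ref{L2.3}, it follows that $H^{\alg}=H^{\el}+pH^{\alg}$. Iterating this
equality we obtain a). Finally, $Q$ is the quotient of the torsion free
$\Z_p$-module $X=H/H^{\alg}$ by $\bigcap_np^nX$, and such a quotient is torsion
free.
\end{proof}

\section{The corank formula}\label{S3}

Suppose $F\supset L$ is a complete discretely valued field with residue field $k$
and uniformizer $\pi$. Every standard field appears in this way for a suitable
$L$. Choose a Cohen ring $S$ of $k$ inside the valuation ring of $F$. It contains
$W$, and $F=S\otimes_WL$. We keep the notation $H$, $H^{\alg}$, $H^{\el}$ and $Q$
from Section \ref{S2}, and consider the surjection $\delta_F:M(S)\to T(F)$.

\subsection{Motivic classes are algebraic}\label{S3.1}

\begin{Prop}\label{P3.1}
The composition $M(S)\xrightarrow{\ \alpha\ }H\otimes_WO_L\to Q\otimes_WO_L$
vanishes on $\Ker\delta_F$.
\end{Prop}

\begin{proof}
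Let $z\in\Ker\delta_F$ and $n\geqslant1$. Then $z\bmod p^n$ comes from
$H^{m-1}_{\mathcal M}(F,\Z(m))$. Motivic cohomology commutes with the filtered
colimit $F=\varinjlim A\otimes_WL$ over the models of $S$. So $z\bmod p^n$ comes
from an element of $H^{m-1}_{\mathcal M}(A\otimes_WL,\Z(m))$ for some $A$.

The cycle classes of this element modulo $p^j$ are defined on the same ring
$A\otimes_WL$ for all $j$, and they are compatible. Pull them back to
$\wh A\otimes_WL$ and lift the resulting system to $z_A\in M(\wh A)$. Then $z$
differs from the image of $z_A$ by an element of $p^nM(S)$. Since $\alpha$ is
functorial,
$$\alpha(z)\in(H^{\alg}+p^nH)\otimes_WO_L .$$
This holds for all $n$, and $O_L$ is a free $W$-module of finite rank. The
proposition follows.
\end{proof}

\subsection{Elementary classes are motivic}\label{S3.2}
Let $\kappa'$ and $S'$ be as in Sect.\,\ref{S2.4}. Set $L'=W(\kappa')\otimes_WL$
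and $F'=S'\otimes_WL$. These are finite unramified extensions of $L$ and of $F$.
Let $B\in\cC$ be the $p$-adic completion of
$W(\kappa')[y_1^{\pm1},\dots,y_r^{\pm1}]$.

\begin{Lem}\label{L3.2}
For any homomorphism of $W(\kappa')$-algebras $B\to S'$, the composition
$M(B)\to M(S')\to T(F')$ is zero.
\end{Lem}

\begin{proof}
For a $\Z_p$-module $X$, let $X^\natural$ be its quotient by the closure of its
torsion. The module $X^\natural$ is torsion free and functorial in $X$. Every
homomorphism from $X$ to a torsion free $p$-adically separated $\Z_p$-module is
$\Z_p$-linear and factors through $X^\natural$. Put $d=[L':\Q_p]$.
\medskip

1) \emph{$M(B)^\natural$ has rank at most $d$.} The form $y^a\dlog y$ with
$a\in\Z^r$, $a\ne0$, has torsion class in $H(B)$, because $a_iy^a\dlog y$ is exact
for every $i$. Modulo $p^n$, every $r$-form is a finite linear combination of forms
$y^a\dlog y$. Hence the coefficient of $\dlog y$ gives an isomorphism
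$(H(B)\otimes_WO_L)^\natural\simeq O_{L'}$. By Proposition \ref{P1.2}, $\alpha$
embeds $M(B)^\natural$ into $O_{L'}$.
\medskip

2) \emph{The image $P$ of $H^1(L',\Z_p(2))$ in $M(B)^\natural$ under
$x\mapsto x\cup(y_1)\cup\dots\cup(y_r)$ has rank $d$.} Here $(y_i)$ is the Kummer
class of $y_i$. By Tate's duality and Euler characteristic formula,
$H^1(L',\Z_p(2))$ has rank $d$. If $x$ is an element of infinite order in this
group, then there is $x'\in H^1(L',\Z_p(-1))$ such that $x'\cup x\ne0$ in
$H^2(L',\Z_p(1))=\Z_p$.

The ring $B\otimes_WL$ maps to the $(r+1)$-dimensional local field
$E=L'\{\{y_1\}\}\dots\{\{y_r\}\}$. By Kato's computation of the top cohomology of
higher local fields \cite{Ka1,Ka2}, the cup product with
$(y_1)\cup\dots\cup(y_r)$ is an isomorphism
$$H^2(L',\Z/p^n(1))\simeq H^{r+2}(E,\Z/p^n(r+1))$$
for all $n$. So restriction to $E$, followed by the cup product with $x'$, is a
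homomorphism $M(B)\to\Z_p$ which does not vanish on
$x\cup(y_1)\cup\dots\cup(y_r)$. This proves 2).
\medskip

3) By Merkurjev's theorem \cite{Me}, $T_pK_2(L')=0$. Therefore every
$x\in H^1(L',\Z_p(2))$ is motivic modulo each $p^n$, cf.\ Sect.\,\ref{S1.1}. The
same is then true for the image of $x\cup(y_1)\cup\dots\cup(y_r)$ in $M(S')$. Thus
the map $M(B)^\natural\to T(F')$ vanishes on $P$. By 1) and 2), the group
$M(B)^\natural/P$ is torsion. Since $T(F')$ is torsion free, the map is zero.
\end{proof}

\begin{Prop}\label{P3.3}
The homomorphism $\delta_F\beta:H\otimes_WO_L\to T(F)$ factors through
$Q\otimes_WO_L$.
\end{Prop}

\begin{proof}
The group $T(F)$ is torsion free and $p$-adically separated. By Proposition
\ref{P2.5}\,a), it is therefore enough to show that $\delta_F\beta(h\otimes l)=0$,
where $l\in O_L$ and $h$ is the class of a form \eqref{E2.1}. By Lemma
\ref{L1.1}\,b), this can be checked in $T(F')$.

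The image of $h$ in $H(S')$ is the sum of the classes of $\sigma(b)\dlog\sigma(u)$
over all $\sigma\in\Gal(\kappa'/\kappa'')$. Each of them comes from $H(B)$ via the
homomorphism $y_i\mapsto\sigma(u_i)$. It remains to use the functoriality of $\beta$
and Lemma \ref{L3.2}.
\end{proof}

\subsection{Standard fields}\label{S3.3}

\begin{Thm}\label{T3.4}
Let $F$ be a standard complete discretely valued field of characteristic $0$, with
residue field $k$ of characteristic $p$ and absolute ramification index $e$. Then
for every $m\geqslant2$,
$$\rho_m(F)=e\cdot\dim_{\F_p}\cZ^{m-2}(k)/\cF^{m-2}(k).$$
\end{Thm}

\begin{proof}
By Propositions \ref{P3.1} and \ref{P3.3}, the maps $\alpha$ and $\beta$ induce an
isogeny between $T(F)=M(S)/\Ker\delta_F$ and $Q\otimes_WO_L\simeq Q^{\oplus e}$.
Both groups are torsion free. Now apply Lemma \ref{L1.1}\,a) and Proposition
\ref{P2.5}\,b).
\end{proof}

\subsection{Arbitrary complete fields}\label{S3.4}
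Let now $F$ be any complete discretely valued field of characteristic $0$ with
residue field $k$ of characteristic $p$.

\begin{Cor}\label{C3.5}
{\rm a)} $\rho_m(F)\geqslant\dim_{\F_p}\cZ^{m-2}(k)/\cF^{m-2}(k)$.

{\rm b)} Suppose $k^{p^\infty}$ is algebraic over $\F_p$, and
$\cZ^{m-2}(k')=\cF^{m-2}(k')$ for all finite extensions $k'/k$. Then $\rho_m(F)=0$.
\end{Cor}

\begin{proof}
The field $F$ is finite over the fraction field of a Cohen ring of $k$, and the
latter field is standard. If $k^{p^\infty}$ is algebraic over $\F_p$, then Epp's
theorem \cite{Ep} gives a finite extension $L/\Q_p$ such that $LF/L$ has
ramification index $1$. In this case $F$ also has a standard finite extension. Both
statements now follow from Theorem \ref{T3.4} and Lemma \ref{L1.1}\,b).
\end{proof}

\begin{Cor}\label{C3.6}
{\rm a)} $\rho_2(F)=0$ if and only if $k^{p^\infty}$ is algebraic over $\F_p$.

{\rm b)} If $k$ is finitely generated over $\F_p$, then $\rho_m(F)=0$ for all
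$m\geqslant2$.
\end{Cor}

\begin{proof}
Let $k'/k$ be finite. The characteristic polynomial over $k$ of an element of
$k'^{\,p^n}$ has coefficients in $k^{p^n}$. Hence $k'^{\,p^\infty}$ is algebraic
over $k^{p^\infty}$, and a) follows from Corollaries \ref{C3.5} and \ref{C2.2}\,c).
In b) the field $k^{p^\infty}$ is finite, and we apply Corollaries \ref{C3.5}\,b)
and \ref{C2.2}\,d).
\end{proof}

\section{The case of higher local fields}\label{S4}

In this section $F$ is an $N$-dimensional local field of mixed characteristic,
with residue field $k=\F_q((x_1))\dots((x_{N-1}))$. Note that $k^{p^\infty}=\F_q$
and that $x_1,\dots,x_{N-1}$ form a $p$-basis of $k$.

\subsection{Torsion prime to $p$}\label{S4.1}

\begin{Lem}\label{L4.1}
If $\ell\ne p$ is a prime, then $T_\ell K_m(F)=0$ for all $m\geqslant1$.
\end{Lem}

\begin{proof}
As in Sect.\,\ref{S1.1}, the torsion free group $T_\ell K_m(F)$ is a quotient of
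$\varprojlim H^{m-1}(F,\Z/\ell^n(m))$. For a complete discretely valued field $E$
with residue field $\bar E$ of characteristic $p$, there are exact sequences
$$0\to H^i(\bar E,\Z/\ell^n(j))\to H^i(E,\Z/\ell^n(j))
\to H^{i-1}(\bar E,\Z/\ell^n(j-1))\to0 .$$
Applying them $N$ times, we see that $H^{m-1}(F,\Z/\ell^n(m))$ is an iterated
extension of at most $2^N$ groups $H^i(\F_q,\Z/\ell^n(i+1))$ with $i\in\{0,1\}$.
Their orders divide $q^2-1$. Hence the projective limit is finite.
\end{proof}

\subsection{Forms with infinite orbit}\label{S4.2}

\begin{Prop}\label{P4.2}
If $1\leqslant r\leqslant N-1$, then $\dim_{\F_p}\cZ^r(k)/\cF^r(k)=\mathfrak c$.
\end{Prop}

\begin{proof}
For a sequence $a=(a_j)_{j\geqslant0}$ of elements of $\F_p$, set
$$\omega_a=\Bigl(\sum_{j\geqslant0}a_jx_1^{p^j}\Bigr)
\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_r}{x_r}\in\Omega^r_k .$$
The map $a\mapsto\omega_a$ is $\F_p$-linear and injective.

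The $p$-adic completion $S$ of $W(\F_q)((x_1))\dots((x_{N-1}))$ is a Cohen ring of
$k$, and it contains $\Z_p[[x_1]]$. The ring $\F_p[[x_1]]$ is generated by $x_1$
over its subring of $p$-th powers. So $\wh\Omega^1_{\Z_p[[x_1]]}$ is generated by
$dx_1$, and $df\wedge dx_1=0$ in $\wh\Omega^2_S$ for every $f\in\Z_p[[x_1]]$. Lifting
the $a_j$ to $\Z_p$, we therefore obtain a closed lift of $\omega_a$. Thus
$\omega_a\in\cZ^r(k)$.

The term of $\omega_a$ with $j=0$ is exact, and
$\sum_{j\geqslant1}a_jx_1^{p^j}=\bigl(\sum_{j\geqslant0}a_{j+1}x_1^{p^j}\bigr)^p$.
Hence
$$C\,\omega_{(a_0,a_1,a_2,\dots)}=\omega_{(a_1,a_2,\dots)} .$$
It follows that $\omega_a\in\cF^r(k)$ if and only if the sequence $a$ is eventually
periodic. There are only countably many such sequences. This gives the lower bound
$\mathfrak c$, and the upper bound holds because $\Omega^r_k$ has cardinality
$\mathfrak c$.
\end{proof}

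\subsection{The structure of $\Lambda_m(F)$}\label{S4.3}

\begin{Thm}\label{T4.3}
Let $F$ be an $N$-dimensional local field of mixed characteristic $(0,p)$, and let
$m\geqslant1$.

{\rm a)} If $m\leqslant2$ or $m\geqslant N+2$, then $\Lambda_m(F)$ is uniquely
divisible.

{\rm b)} If $3\leqslant m\leqslant N+1$, then the torsion subgroup of
$\Lambda_m(F)$ is isomorphic to $(\Q_p/\Z_p)^{\oplus\mathfrak c}$.
\end{Thm}

\begin{proof}
The torsion of $\Lambda_m(F)$ is divisible, and by Lemma \ref{L4.1} it is
$p$-primary. So we only have to find $\rho_m(F)$.

a) We have $\rho_1(F)=0$ because $\mu(F)$ is finite, and $\rho_2(F)=0$ by Corollary
\ref{C3.6}\,a). Every finite extension $k'$ of $k$ has a $p$-basis of $N-1$
elements. Therefore $\Omega^{m-2}_{k'}=0$ for $m\geqslant N+2$, and Corollary
\ref{C3.5}\,b) gives $\rho_m(F)=0$.

b) By Corollary \ref{C3.5}\,a) and Proposition \ref{P4.2},
$\rho_m(F)\geqslant\mathfrak c$. On the other hand, the cardinality of $K_m(F)$ is
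at most $\mathfrak c$.
\end{proof}

Together with the facts recalled in Sect.\,\ref{S0.1}, this gives the following.

\begin{Cor}\label{C4.4}
{\rm a)} If $N\geqslant2$, then there is a $\Q$-vector space $V$ such that
$$K_{N+1}(F)\simeq\mu(F)\oplus(\Q_p/\Z_p)^{\oplus\mathfrak c}\oplus V .$$

{\rm b)} The kernel of the reciprocity map $K_N(F)\to\Gal(F^{ab}/F)$ is torsion
free if and only if $N\leqslant2$.
\end{Cor}

\subsection{A 2-dimensional example}\label{S4.4}
Let $\zeta$ be a primitive $p$-th root of unity, $L=\Q_p(\zeta)$ and
$F=L\{\{t\}\}$. The residue field is $k=\F_p((t))$, and $\cZ^1(k)=\Omega^1_k$. For
instance, the form
$$\sum_{n\geqslant0}t^{p^{n^2}}\,\frac{dt}{t}$$
does not belong to $\cF^1(k)$. Applying $\delta_F\beta$ to the class of any of its
lifts, we obtain a nonzero homomorphism $\Q_p/\Z_p\to K_3(F)$.

By \eqref{E1.1} and the norm residue theorem, $K_3(F)[p]$ is generated by the
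symbols $\{\zeta,a,b\}$ with $a,b\in F^*$. So Theorem \ref{T4.3} shows that these
symbols take continuum many different values. The symbols $\{\zeta,a\}\in K_2(L)$
take only $p$ values, and they are distinguished by the Hilbert symbol.

Finally, let $F_0\subset F$ be the closure of $L(t)$ for the $p$-adic valuation.
Its residue field is $\F_p(t)$, so $K_3(F_0)$ contains no copy of $\Q_p/\Z_p$ by
Corollary \ref{C3.6}\,b). The divisible $p$-torsion appears when the residue field
is completed from $\F_p(t)$ to $\F_p((t))$.

\end{document}
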